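\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\Ci}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Many Greedy Servers on a Circle in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers arrive uniformly on a circle in a Poisson stream, and $k$ servers move among them at a finite speed, each going next to the nearest unclaimed customer. We show that the system is stable at any load $\rho<1$ and find its behaviour as $\rho\to1$. The servers gather in a single ``convoy'' that goes round the circle in one direction, and the scaled stationary queue length has an explicit Gamma limit. For $k=1$ this is the limit for the polling server, which confirms the heavy-traffic prediction made by Coffman and Gilbert in 1987.
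\end{abstract}

\section{Introduction}

A server that always goes to the nearest waiting customer is called ``greedy''. The rule is simple, but it is hard to analyse because the server shapes the environment that steers it. The subject is reviewed in \cite{RFK}.

The basic model is due to Coffman and Gilbert \cite{CG}. Customers arrive at uniformly distributed points of a circle of length one, and a single greedy server travels between them at speed $v$. Two predictions go back to that paper. The first is that the system is stable for every $v>0$ when the load $\rho$ is less than one. The second, based on simulations, is that in heavy traffic the greedy server behaves like the {\it polling} server, which always travels in the same direction.

The polling server is well understood. If the service times have mean $1$ and second moment $b$, its mean waiting time is $(\rho b+1/v)/(2(1-\rho))$, see \cite{FC}, \cite{KS1}. Its scaled queue length has a Gamma limit in heavy traffic \cite{K}.

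Most of the work on the greedy server concerns the first prediction. Stability was shown in light traffic \cite{KS2} and for finitely many stations \cite{FL}. Foss, Rolla and Sidoravicius \cite{FRS} proved that on the real line the server eventually chooses a direction. Using this, Rolla and Sidoravicius \cite{RS} proved stability on the circle for exponential, geometric and deterministic service times.

We know of no proof of the second prediction. The argument in \cite{RS} bounds the travel of the server over suitable periods, but does not give the law of the queue length or the asymptotics of the waiting time. The related results of \cite{LA} are for a system without arrivals. Still less is known about several greedy servers, for which we have not found even a proof of stability. Stacey and Kroese \cite{SK} observed, in simulations of a related model on a torus, that such servers coalesce.

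Here we treat any number $k$ of servers. We prove stability, show that in heavy traffic all the servers travel together, and obtain the limit law of the queue length and the asymptotics of the mean waiting time. The case $k=1$ is the second prediction of \cite{CG}. For $k\ge2$ the result also gives the price of bunching: the part of the waiting time that is due to travel does not decrease with $k$.

Our starting point is an idea from the paper of Foss and Mountford \cite{FM} on many greedy cleaners. In one step, a greedy worker can at most double its distance from a remaining particle. So $k$ workers can get away from that particle only if each interval $(y,2y]$ offers them enough other particles, and they do get away if these particles are suitably placed. We use the first half of this principle to show that a server cannot leave a convoy (Lemma \ref{double}). We use the second half to show that two groups of servers that collide may leave together (Lemma \ref{line}).

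Several other ingredients are borrowed. The description of the unseen customers by a profile of ages is from \cite{FRS} and \cite{RS}, and the difficulty caused by short but very old arcs was pointed out in \cite{RS}. The instability in Lemma \ref{unstable} is a form of the bus bunching mechanism of Newell and Potts \cite{NP}. Averaging over laps goes back to \cite{CPR}, and the final computation is a drift argument in the manner of \cite{ES}.

Section 2 describes the model and states the results. Section 3 contains preliminary estimates. In Section 4 we study how the servers form teams and how teams unite. In Section 5 we bound the travel time and prove Theorem \ref{th1}. The convoy is constructed in Section 6, and Theorem \ref{th2} is proved in Section 7. Section 8 deals with an auxiliary model without arrivals, and the Appendix with the roots of an equation.

\section{Model Description and Main Results}

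Let $\Ci=\mathbb R/\mathbb Z$, and call the positive direction ``right''. Customers arrive according to a space-time Poisson process of intensity $\lambda>0$ on $\Ci$. Their service times are independent copies of a random variable $B>0$, independent of the arrivals, with $\EE B=1$ and $\EE B^2=b$. We assume that
\begin{equation}\label{mrl}
\sup\{\EE(B-t\mid B>t):\ t\ge 0,\ \PP(B>t)>0\}<\infty .
\end{equation}
This holds, for example, for all bounded and all phase-type distributions. By Markov's inequality, it implies that residual service times have uniformly exponential tails.

There are $k\ge1$ servers. On completing a service, a server {\it claims} the nearest {\it waiting} customer, that is, the nearest one not yet claimed. It travels to this customer at speed $v\in(0,\infty)$, ignoring new arrivals, and serves it. If nobody is waiting, the server stays where it is and becomes {\it idle}. A customer who arrives when there are idle servers is claimed by the nearest of them. The system starts empty, and we do not distinguish states that differ only in the labels of the servers. The load is $\rho=\lambda/k$.

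\begin{thm}\label{th1}
Let $k\ge1$, $v>0$ and $\rho<1$. Then the time between two successive emptyings of the system has a finite exponential moment, uniformly in the positions of the servers. The system converges in total variation to a stationary regime.
\end{thm}

In the stationary regime, let $Q$ be the number of customers in the system and $W$ the time from the arrival of a customer to the start of its service.

\begin{thm}\label{th2}
Fix $k$, $v$ and the law of $B$, and let $\rho\uparrow1$.

(I) The variable $(1-\rho)Q$ converges in distribution to the Gamma law with shape $1+k/(vb)$ and scale $b/2$.

(II) The mean waiting time satisfies
\[
(1-\rho)\,\EE W\to\frac{b}{2k}+\frac1{2v}.
\]

(III) With probability tending to one, in the stationary regime there is a point that moves round the circle in one direction and stays within distance $(1-\rho)^{1/2}$ of every server throughout the time interval $[0,(1-\rho)^{-3/2}/2]$.
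\end{thm}

{\it Remark:} A lap takes time of order $(1-\rho)^{-1}$, so the interval in (III) contains many laps.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $k$, $v$, the law of $B$ and a lower bound for $\lambda$, and we always have $\lambda<k$.

\section{Preliminary results}

By the {\it position} of a server we mean the location of the last customer it has claimed. When a server at $x$ claims a customer at distance $\ell$, it {\it inspects} the arc $[x-\ell,x+\ell]$. An idle server inspects the whole circle. The {\it age} $a_t(x)$ is the time elapsed since $x$ was last inspected.

We view an inspection as an arc that grows continuously until it meets a waiting customer. Let $(\cG_t)$ be the filtration generated by the inspections and the service completions. We allow a stopping time to fall inside an inspection. Each inspection reveals only the first point of a Poisson process. Hence, given $\cG_\sigma$ for a stopping time $\sigma$, the arrivals in
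\[
\{(x,s):\ s>\sigma-a_\sigma(x)\}
\]
still form a Poisson process of intensity $\lambda$. They are the waiting and the future customers. In particular, given $\cG_t$, the number of waiting customers is Poisson with mean
\[
M_t=\lambda\int_\Ci a_t(x)\,dx .
\]
We call $M_t$ the {\it mass}. It grows at rate $\lambda$ when no server is idle. Each inspection lowers it by an exponential-1 variable $\eta$ that is independent of the past (or to zero, if $\eta$ exceeds it).

We often restart the clock at a stopping time, so that the past lies at negative times. All our estimates are uniform in this past.

Let $U(s,t)$ be the union of the arcs inspected during $[s,t]$ and of the positions of the servers at time $t$. Successive arcs of one server overlap, so $U(s,t)$ has at most $k$ components, and each contains a server. Its complement consists of at most $k$ arcs. As $t$ grows, these shrink or disappear, but never split.

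Fix
\[
J=4k^2+2,\qquad \gamma=10^{-4}/J .
\]
Let $n$ be a large parameter, the {\it scale}, and put $L=\log^2n$. At time $0$, replace the part of the arrival process that has already been revealed by an independent copy. This does not affect the future, and gives a Poisson process on $\Ci\times\mathbb R$. A {\it rectangle} is the product of an arc and a subinterval of $[-n^2,n^2]$.

\begin{prop}\label{good}
There is an integer $r=r(k)$ such that, for large $n$, the union of the following ``bad'' events has probability at most $n^{-10}$:

$\cB_1=\{$some rectangle, of area $A$ say, contains fewer than $\lambda A/2-L$ or more than $2\lambda A+L$ points$\}$;

$\cB_2=\{$some rectangle of area at most $n^{-\gamma}$ contains more than $r$ points$\}$;

$\cB_3=\{$in some subinterval of $[0,n^2]$, of length $s$ say, a server that is never idle makes fewer than $s/(2+1/v)-L$ or more than $2s+L$ claims$\}$;

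$\cB_4=\{$at some time $t\in[0,n^2]$ more than $2M_t+2L$ customers are waiting$\}$.
\end{prop}

\begin{proof}
Approximate rectangles from inside and outside by those with corners on a grid of mesh $n^{-5}$. There are $O(n^{24})$ of these. For $\cB_1$, each has probability at most $e^{-cL}$ by the Chernoff bound. For $\cB_2$, each has probability at most $Cn^{-\gamma(r+1)}$. For $\cB_3$, apply the Chernoff bound to sums of consecutive service times of a server, and recall that a move takes time less than $1/v$. For $\cB_4$, apply it to the number of waiting customers at integer times and just after claims, and use $\cB_1^c$ in between.
\end{proof}

Let $\Omega_n$ be the event that no bad event occurs, and let $\chi$ be the first time at which $\PP(\Omega_n^c\mid\cG_t)\ge1/n$. By Doob's inequality, $\PP(\chi<\infty)\le n^{-9}$. A $\cG_t$-measurable statement that holds on $\Omega_n$ also holds almost surely on $\{t<\chi\}$. This allows us to combine deductions from $\Omega_n$ with the Markov property.

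In the rest of this section we work on $\Omega_n$, at times in $[0,n^2]$ at which no server is idle. Let $L\le A\le n^2$. If an arc $I$ has ages at least $A$ just before time $u$ and is entirely inspected during $[u,u+s]$, then all customers in $I\times(u-A,u)$ are claimed in that period. So
\begin{equation}\label{slow}
|I|\le C(s+L)/A .
\end{equation}
Conversely, suppose $m\ge2L$ customers are claimed during $[u,u+s]$ at points of $I$ that had ages at most $A$. These customers lie in $I\times[u-A,u+s]$, so
\begin{equation}\label{fast}
|I|\ge cm/(A+s).
\end{equation}

A (right) {\it front} is a point $F_t$ that moves by the following rule: whenever an inspected arc contains it, it is pushed to the right end of that arc. We lift $F_t$ to a nondecreasing real function. The front {\it sweeps} the points it passes, and the age of a swept point means its age just before that inspection. A {\it front claim} is a claim that pushes the front onto the claimed customer. Left fronts are defined symmetrically.

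Applying \eqref{slow} to time intervals of length at most $A/2$, we see that a front which sweeps only ages at least $A$ advances by at most $C(s+L)/A$ in time $s$.

A server {\it follows} $F$ {\it within} $w$ if every arc it inspects, at time $t$ say, lies in $[F_t-2w,F_t]$, and if at least one of any $r+1$ consecutive claims of the server is a front claim. It then makes at least $cs$ front claims in any time interval of length $s\ge L^2$.

The next lemma is our version of the blocking principle of \cite{FM}.

\begin{lemma}\label{double}
Let $\theta\ge L^2$ and $10w\theta\le n^{-\gamma}$. Suppose a server makes a front claim at time $u$, after which the ages on $[F_u-w,F_u]$ are at most $2\theta$. Suppose also that

(i) during $[u,u']$ the front advances by at most $w/L$ in any time interval of length at most $L^2$;

(ii) during $(u,u'-\theta]$ it sweeps only ages at most $\theta/(Lw)$.

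Then the server follows $F$ within $w$ during $(u,u']$. For $u+2\theta\le t\le u'$, the ages on $[F_t-w,F_t]$ are at most $2\theta$.
\end{lemma}

\begin{proof}
Assume that the server has followed $F$ up to time $t$. If $t\ge u+2\theta$, it made at least $c\theta$ front claims during $(t-2\theta,t-\theta]$. By (ii) and \eqref{fast}, the front advanced by at least $cLw\ge w$ in that period. This gives the last assertion. If $t<u+2\theta$, the ages on $[F_t-w,F_t]$ are at most $4\theta$.

Now let $t$ be the time of a front claim of the server, and put $p=F_t+w/L$. Consider its next $r+1$ claims, or those of them made by time $u'$. They occur by time $t+L^2$, so by (i) none of the corresponding arcs extends beyond $p$. Each arc is centred at the server. Hence each claim at most doubles the distance from the server to $p$, and all these arcs lie in
\[
[p-2^{r+1}w/L,\ p]\subset[F_t-w,\ p].
\]
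If one of these claims is not a front claim, then its customer belongs to
\begin{equation}\label{rect}
[F_t-w,\ p]\times[t-4\theta,\ t+L^2].
\end{equation}
This rectangle has area at most $10w\theta$, so it contains at most $r$ points. Thus there cannot be $r+1$ such claims in a row. The lemma follows by induction over the front claims.
\end{proof}

Our standard parameters are
\[
w_0=n^{-0.6},\qquad\theta_0=n^{0.42}.
\]

\begin{cor}\label{standard}
Conditions (i) and (ii) hold for $(w_0,\theta_0)$ as long as the front sweeps only ages in $[n^{0.61},2n^{1.01}]$. Suppose this is so, and a server starts as in Lemma \ref{double}. Then the front advances by at least $w_0$ in each time interval of length $\theta_0$. While it advances by $\Delta$, the server travels a distance $\Delta+o(1+\Delta)$, as $n\to\infty$.
\end{cor}

\begin{proof}
The first two assertions follow from \eqref{slow} and \eqref{fast}. By \eqref{fast}, the front needs time at most $Cn^{0.46}$ to advance by $n^{-0.55}$. The rectangles \eqref{rect} for such a period lie in one rectangle of area $Cn^{-0.09}$. So the server makes at most $r$ moves to the left in this period, each of length at most $2w_0=o(n^{-0.55})$.
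\end{proof}

\section{Results on Teams}

The system is {\it calm at scale $n$} at time $t$ if $|U(t-n,t)|\le L^{-2}$. In this section we assume that it is calm at time $0$, and describe its evolution up to time
\[
T=n^{1.005}.
\]
We stop earlier at time $\chi$, or as soon as $U((t-n)^+,t)=\Ci$. In particular, no server is idle.

Very old arcs need separate treatment, since a server may turn back after finishing one. At time $t$, a point is {\it ancient} if it is not in $U(-n^{1.01},t)$, and {\it very ancient} if it is not in $U(-n^{1.3},t)$. A server is {\it buried} if its component of $U(-n,t)$ is shorter than $1/T$. Buried servers travel a total distance at most $C$ by time $T$.

A {\it special event} occurs when a maximal arc of ancient or of very ancient points disappears, or when a server ceases to be buried. There are at most $3k$ special events.

A server that is not buried becomes {\it attached} to a front $F$ at time $u$ if it makes a front claim at that time, and either the claimed point was ancient or the ages on $[F_u-w_0,F_u]$ are at most $2\theta_0$.

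\begin{lemma}\label{attach}
An attached server follows $F$ within $w_0$ as long as no special event occurs (at time $u$ or later) and $F$ sweeps only ages at least $n^{0.61}$. While the front advances by $\Delta$, the server travels a distance at most $C(1+\Delta)$.
\end{lemma}

\begin{proof}
Points that are not ancient have ages at most $2n^{1.01}$. So Lemma \ref{double} applies with the standard parameters until $F$ first sweeps an ancient point, and for $L^2$ time units more.

Once $F$ has swept an ancient point, it is the end of an ancient arc and sweeps only ancient points. At the next front claim of the server, $F$ is the right end of the server's component of $U(-n,t)$. This component has length at least $1/T$ and ages at most $2T$. So Lemma \ref{double} applies from then on with $w=n^{-1.008}$ and $\theta=T$: condition (i) follows from \eqref{slow}, and (ii) is empty. In this regime the server makes at most $CT$ moves, of length at most $2w$ each.
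\end{proof}

We divide time into stages $j=1,2,\ldots$, and stop if stage $J$ is reached. Put
\[
H_j=n^{1-4j\gamma},\qquad h_j=H_jn^{-3\gamma},\qquad \tau_j=H_j/L .
\]
All these numbers exceed $n^{0.999}$. Stage $j$ starts at a stopping time $\sigma_j$, with $\sigma_1=0$, at which
\begin{equation}\label{start}
|U(\sigma_j-H_j,\sigma_j)|\le L^{-2}.
\end{equation}
It consists of a {\it regrouping} and a {\it steady period}.

Write $K_t=U(\sigma_j-H_j,t)$, and cut the time after $\sigma_j$ into windows of length $\tau_j$. The regrouping ends with the first window in which no two components of $K_t$ merge and no special event occurs. So it lasts at most $4k$ windows. In the last window, the ends of the components are fronts that sweep only ages at least $H_j$. Call a claim at time $t$ {\it inner} if its customer lies in $K_{t-}$.

\begin{lemma}\label{regroup}
During the regrouping, $|K_t|\le C/L$, and there are at most $C\tau_j/L$ inner claims. In the first half of the last window, each server that is not buried becomes attached to an end of its component.
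\end{lemma}

\begin{proof}
We drop the index $j$. The set $K_t\setminus K_\sigma$ consists of at most $2k$ arcs that had ages at least $H$ at time $\sigma$. By \eqref{slow}, their total length is at most $C\tau/H=C/L$. The customers of the inner claims made by time $t$ lie in $K_\sigma\times[\sigma-H,\sigma]$ or in $K_t\times[\sigma,t]$. So there are at most $C(H/L^2+\tau/L+L)\le C\tau/L$ of them.

The first half of the last window therefore contains an interval of length $\theta_0$ with at most $C\theta_0/L$ inner claims. Every other claim there is a front claim at an end of a component. So in this interval each server makes at least $c\theta_0$ front claims at one of its two ends. Consider the last of them. Either its point was ancient, or this front has swept no ancient point in the interval. In the second case, by \eqref{fast}, the front has advanced by at least $c\theta_0n^{-1.01}\ge w_0$ since the interval began. In both cases the server is attached.
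\end{proof}

Assign each server that is not buried to one front to which it is attached. The servers assigned to the same front form a {\it team}. From now on, ``front'' refers to the front of a team.

Each front is an end of the component of $U(t-h_{j+1},t)$ that contains its team, and ahead of it lies an arc of the complement. A {\it meeting} occurs when an inspection covers all that remains of such an arc. The steady period lasts from the end of the regrouping until the first meeting or special event. This time is $\sigma_{j+1}$. By Lemma \ref{attach}, the following holds from the middle of the last window until just before $\sigma_{j+1}$.

(S) {\it Each team follows its front within $w_0$. Each front sweeps only ages at least $h_{j+1}$, and is an end of the component of $U(t-h_{j+1},t)$ that contains its team.}

In this period no front reaches another front or a point inspected since time $0$ by a server that is still buried.

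\begin{lemma}\label{holder}
Suppose that (S) holds during $[t-s,t]$ and that $U(t-s,t)\ne\Ci$. Then, for $L\le s'\le s$,
\[
|U(t-s',t)|\le C(s'/s)^{2^{-k}}+Cw_0 .
\]
\end{lemma}

\begin{proof}
Cut the circle at a point outside $U(t-s,t)$, and number the right fronts from right to left. Let $d_i(s')$ be the advance of front $i$ during $[t-s',t]$.

Suppose a point swept by front $i$ was inspected earlier in $[t-s,t]$. This was done by one of the teams $1,\ldots,i-1$, since a team moving to the left would have met front $i$ in between. Let $s'\le s/4$ and $s''=\sqrt{ss'}$. From the arc swept by front $i$ during $[t-s',t]$, remove the points inspected by those teams during $[t-s'',t]$. There remain at most $k$ arcs, with ages at least $s''/2$ just before time $t-s'$. By \eqref{slow},
\[
d_i(s')\le\sum_{l<i}\bigl(d_l(s'')+2w_0\bigr)+C(s'/s)^{1/2}.
\]
By induction, $d_i(s')\le C(s'/s)^{2^{-i}}+Cw_0$, a bound that is trivial for $s'>s/4$. The same holds for the left fronts. Buried servers inspect a set of length at most $k/T$.
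\end{proof}

Apply the lemma just before $\sigma_{j+1}$, with $s=\tau_j/3$ and $s'=H_{j+1}$. By \eqref{slow}, the inspection at time $\sigma_{j+1}$ adds a length at most $CL/H_{j+1}$. So \eqref{start} holds for stage $j+1$, and the construction can continue.

\begin{lemma}\label{meet}
Suppose a stage starts with a meeting. With conditional probability at least $c$, one of the following happens: a special event occurs at the meeting or during the regrouping; the construction stops during the regrouping; or the regrouping ends with fewer teams than there were before.
\end{lemma}

\begin{proof}
Write $\sigma,H,h,\tau$ for the parameters of this stage, and suppose the first two alternatives do not happen. Note that (S) holds for the old teams throughout $[\sigma-H,\sigma)$.

Consider the components of $K_t$ at the end of the regrouping. Each gives at most two new teams. If a component contains just one old team, then its front has been an end of the component all along. By Lemma \ref{attach} the team still follows this front, and we keep it as it is.

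The arc covered at the meeting has length at most $CL/h$, and beyond it lies another team. (A buried server there would give a special event.) If the component of the meeting ends up with three or more old teams, the number of teams drops. So it is enough to show that, with probability at least $c$, two teams that meet unite if no other server is in, or enters, their component.

Let $F$ be the front whose arc is covered, say a right front, and let $G$ be the other front. As there is no special event, $F$ has swept no ancient point since its team became attached. There are two cases.

{\it Case 1: $G$ is a right front.} We show that the teams unite on $\Omega_n$. We have $F\le G$, and the two fronts coincide once $F$ has reached $G$. The front $G$ is the right end of the component of $K_t$. After time $\sigma-H/2$ it sweeps only ages at least $H/2$, so its team keeps following it, within some $w_G\le w_0$. After the meeting and until time $\sigma+h$, the ages between $F$ and $G$ are at most $2h$.

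Let $u\ge\sigma-L^2$ and $L^2\le A\le H/4$. At time $u$, the points between $F_u$ and $G_{u-A}-2w_G$ have ages at least $A$. By \eqref{slow},
\begin{equation}\label{chase}
F_{u+L^2}-F_u\le CL^2/A+(G_{u+L^2}-G_{u-A})+2w_G .
\end{equation}
Let $u^*$ be the smaller of $\sigma+h$ and the time at which $F$ reaches $G$. We claim that the team of $F$ follows it until time $u^*+L^2$.

Suppose first that $G$ swept a very ancient point during $[\sigma-h,\sigma-h/2]$. Then it sweeps only such points afterwards, and we may take $w_G=n^{-1.008}$. With $A=n^{0.61}$, the right side of \eqref{chase} is at most $CL^2n^{-0.61}\le w_0/L$. So Lemma \ref{double} continues to apply to $F$, with the standard parameters, until time $u^*+L^2$.

Suppose now that $G$ swept no such point. By \eqref{fast}, it advanced by at least $ch\,n^{-1.3}\ge n^{-0.31}$ during $[\sigma-h,\sigma-h/2]$. Also $F_{\sigma-}\le G_{\sigma-h}$. So just before the meeting, $F$ has ahead of it an arc of length $n^{-0.32}$ with ages at least $h/2$. By \eqref{slow}, it stays in this arc until time $\sigma+\sqrt n$, and its team follows it until then. Put
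\[
w=L^4/\sqrt H,\qquad \theta=2Lhw .
\]
Then $\theta\le\sqrt n/2$ and $10w\theta=20L^9n^{-3\gamma}\le n^{-\gamma}$. By \eqref{fast}, $F$ advances by at least $c\theta/h\ge w$ during $(\sigma,\sigma+\theta]$. We may therefore apply Lemma \ref{double} with these parameters to each server of the team, from its first front claim after $\sigma+\theta$ until time $u^*+L^2$. Condition (i) follows from \eqref{chase} with $A=\sqrt H$, and (ii) holds because $\theta/(Lw)=2h$. This proves the claim.

If $F$ did not reach $G$ before time $\sigma+h$, then by \eqref{fast} it would advance by a constant distance. This is impossible, since $|K_t|\le C/L$. So it does reach $G$. Within time $L^2$, each of its servers makes a front claim at $G$. Either that point is ancient, or the ages behind $G$ are small by the last assertion of Lemma \ref{double}. Thus each server becomes attached to $G$.

{\it Case 2: $G$ is a left front.} Then $G$ too has swept no ancient point. Interrupt the inspection at the instant when the arc between the fronts is covered, and take the point where this happens as the origin. All servers of the two teams are within distance $\delta=3w_0$ of it.

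For $L^2\le s\le H$, the set inspected by the two teams in the last $s$ time units is an arc containing the origin. By \eqref{slow} and \eqref{fast}, it extends on each side by at least $csn^{-1.01}$ and at most $Cs/h+3w_0$. So within the component, $\max(a_\sigma,L^2)$ is nondecreasing as we move away from the origin on either side, and
\begin{equation}\label{valley}
ch|x|\le a_\sigma(x)\le Cn^{1.01}|x|\qquad\mbox{for }10w_0\le|x|\le n^{-0.02}.
\end{equation}
Let $\mu(dx)=\lambda a_\sigma(x)dx$. Let $x_0$ be the least $x$ for which $\mu[0,x]=1$ or $\mu[-x,0]=1$. By symmetry we may assume the first. By \eqref{valley}, $cn^{-0.505}\le x_0\le Cn^{-0.499}$ and $\mu[-x_0-3\delta,0]\le2$.

Put $x_1=n^{-0.38}$, and replace the density of $\mu$ beyond $3x_1$ by its value at $3x_1$. By monotonicity, $\mu[0,2x]\ge2\mu[0,x]$ for all $x\ge x_0/2$. So Lemma \ref{line} of Section 8 applies. In the absence of arrivals, with probability at least $c$, the servers claim the customers on the right in order, and each of them claims one in $(x_1,2x_1]$.

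On $\Omega_n$ there are at most $Cn^{0.25}$ customers in $[0,2x_1]$, so this takes time less than $n^{0.3}$. The probability of an arrival in $[-3x_1,3x_1]$ during that time is $O(n^{-0.08})$. Hence the same happens in our system with probability at least $c/2$.

Start a right front at the origin. At its claim in $(x_1,2x_1]$, each server becomes attached to this front, since the ages behind it are at most $n^{0.3}$. The ages ahead are at least $chx_1\ge n^{0.61}$, so all the servers follow it. Their claims are inner until the front reaches the end of the component. By Lemma \ref{regroup}, this happens by time $\sigma+C\tau/L$. They thus form a single team.
\end{proof}

\begin{prop}\label{few}
With probability at least $c$, the construction is stopped neither by $\chi$ nor by reaching stage $J$.
\end{prop}

\begin{proof}
With probability at least $c^J$, the conclusion of Lemma \ref{meet} holds at every meeting that starts one of the stages $2,\ldots,J-1$. Suppose that, in addition, stage $J$ is reached. At most $3k$ of these stages have a special event at their start or in their regrouping. Each of the others lowers the number of teams, and this cannot happen more than $k-1$ times in a row. So $J-2\le3k+(3k+1)(k-1)<4k^2$, a contradiction. Finally, $\PP(\chi<\infty)\le n^{-9}$.
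\end{proof}

\section{Results on Travel Times}

Let $\zeta$ be the first time $t$ at which $U(0,t)=\Ci$. Let $D(s)$ be the supremum, over all possible pasts, of the expected total length of the moves begun during $[0,\min(s,\zeta)]$. Trivially, $D(s)\le k(vs+1)$.

\begin{prop}\label{travel}
For large $s$, we have $D(s)\le\exp(C(\log\log s)^2)$.
\end{prop}

\begin{proof}
Fix a scale $n_0$ above which the results of Section 4 hold. We first show that, with probability at least $c$, within a bounded time $t_0$ either $\zeta$ occurs or the system becomes calm at scale $n_0$.

With positive probability there are no arrivals during $[0,t_0]$, and all services started in this interval last at least one time unit. Suppose this happens and $\zeta>t_0$. If a server moves from $x$ by more than $\varepsilon$, then all its later positions up to time $t_0$ are at distance more than $\varepsilon$ from $x$. So there are at most $k/\varepsilon$ such moves. If $t_0=(k/\varepsilon+1)(n_0+1)$, some interval of length $n_0$ contains none of them. The set inspected in this interval has length at most $2\varepsilon k(n_0+2)$. A small $\varepsilon$ gives the claim.

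Now suppose the system is calm at a scale $n\ge n_0$. Restart the clock and run the construction of Section 4. Declare this {\it step} successful, and end it, if $\zeta$ occurs, or if the system is calm at scale $n^{1.004}$ at some time $t\ge n^{1.004}$. Otherwise the step fails when the construction stops.

The step is successful on the event of Proposition \ref{few}. Indeed, if $\zeta>T$, then some steady period lasts at least $T/(2J)$, and Lemma \ref{holder} applies with $s=T/(3J)$ and $s'=n^{1.004}$.

Each regrouping lasts less than $n^{1-\gamma}$. Restarting the clock can only postpone $\zeta$, so the expected travel in a regrouping before $\zeta$ is at most $1+D(n^{1-\gamma})$. Before $\zeta$ no front advances by more than $1$, so by Lemma \ref{attach} the travel in a steady period is at most $C$. The expected travel in a step is therefore at most $C(1+D(n^{1-\gamma}))$.

An {\it attempt} consists of the initial period of length at most $t_0$, followed by steps at the scales $n_0,n_0^{1.004},\ldots$. It ends at the first failure, at time $\zeta$, or when the scale exceeds $s$. It has at most $C\log\log s$ steps. So with probability at least $(\log s)^{-C}$ there is no failure, and then the attempt lasts until time $\min(s,\zeta)$. After a failure we begin a new attempt. This gives
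\[
D(s)\le(\log s)^C\bigl(1+D(s^{1-\gamma})\bigr).
\]
The result follows by iterating $O(\log\log s)$ times.
\end{proof}

Let $V_t$ be the total remaining service time of the customers present. Let $\nu_t$ be the number of servers that are travelling or idle. By the conditional Poisson property and \eqref{mrl},
\begin{equation}\label{VM}
\EE(V_t\mid\cG_t)=M_t+O(1),\qquad {\rm Var}(V_t\mid\cG_t)\le bM_t+C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Work arrives at mean rate $\lambda$ and is done at rate $k-\nu_t$. No server is idle before $\zeta$. So, by \eqref{VM},
\[
\EE M_s-M_0\le-(k-\lambda)s+D(s)/v+ks\,\PP(\zeta\le s)+C .
\]
For $\zeta\le s$, all customers waiting at time $0$ must be claimed by time $s$. For fixed $s$, the probability of this tends to zero as $M_0\to\infty$. By Proposition \ref{travel}, we can choose a large $s$ and then $M_*$ so that $\EE M_s-M_0\le-1$ whenever $M_0>M_*$.

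The increment $M_s-M_0$ is at most $ks$ and has a uniformly bounded second moment. So, for small $\kappa>0$, we have $\EE e^{\kappa M_s}\le(1-\kappa/2)e^{\kappa M_0}$ whenever $M_0>M_*$. Return times to $\{M\le M_*\}$ therefore have a uniformly bounded exponential moment. From this set, with probability bounded below, nobody is waiting, nobody arrives by time $s$, and the current services end by then. This proves the first assertion.

Consider an arrival to the empty system. With a fixed positive probability, exactly $k-1$ more customers arrive within the next half unit of time, all $k$ service times lie in $[1,C]$, and there is no other arrival within time $C+1+1/v$. At the end of that time the system is empty. The servers then stand at $k$ independent uniform points, which are independent of the time at which this occurs.

So the process is regenerative in the sense of \cite[Chapter VI]{A}. The cycle length has an exponential moment, and it has a density because each cycle begins with an exponential empty period. A regenerative process whose cycle length has a density and a finite mean converges in total variation to its stationary version, see the same chapter.
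\end{proof}

{\it Remark:} The exponential moment of the cycle length also shows that $Q$, $V$ and $M$ have finite moments of all orders in the stationary regime.

\section{Proof of existence of a convoy}

From now on $\rho$ is close to $1$. Put
\[
N=(1-\rho)^{-1},\qquad R=N^{3/2}.
\]

\begin{lemma}\label{mass}
Let $M_0\ge N^{0.9}$ and $m=\min(M_0,N^{1.2})$. With probability at least $1-N^{-5}$, during $[0,R]$ no server is idle, $|M_t-M_0|\le N^{0.8}$, and the servers travel a distance at most $N^{o(1)}$ in each time interval of length $m$.
\end{lemma}

\begin{proof}
By Markov's inequality and the strong Markov property, the travel before time $\min(s,\zeta)$ exceeds $i(2D(s)+1)$ with probability at most $2^{-i}$. Cut $[0,R]$ into intervals of length $m/(4k)$, and stop when the mass first falls below $m/2$. Before this time the whole circle cannot be inspected within one of the intervals. Taking $i=\lceil\log^2N\rceil$ and using Proposition \ref{travel}, we get the travel bound up to this time. In particular, the total travel is at most $N^{0.61}$.

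To each claim associate the service time $B$ of its customer and the mass $\eta$ removed by its inspection. Outside an event of probability $o(N^{-5})$, there are at most $2kR$ claims, all these variables and the initial residual service times are at most $\log^2N$, and all partial sums of $B-\eta$ are $O(N^{0.76})$. Summing over the claims made by time $t$, we get $\sum B=kt+O(N^{0.61})$. Hence
\[
M_t-M_0=\lambda t-\sum\eta=-kt/N+\sum(B-\eta)+O(N^{0.61})=O(N^{0.76}).
\]
So the mass does not fall below $m/2$ by time $R$.
\end{proof}

In the rest of this section, $M\in[N^{0.9},N^{1.2}]$ is fixed and $n=M^{1-\gamma}$. We use the construction of Section 4, and now also stop it if the mass leaves $[M/2,2M]$. Since $M/2>\lambda n$, we cannot have $U((t-n)^+,t)=\Ci$ before that. A {\it convoy} is a team that contains all $k$ servers.

Several teams might conceivably circulate at equal spacing without ever meeting. The next lemma shows that random fluctuations destroy such an arrangement.

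\begin{lemma}\label{unstable}
A steady period without a convoy lasts longer than $n^{1.004}$ with conditional probability $o(1)$.
\end{lemma}

\begin{proof}
At most $5M$ customers are waiting at any time. So at most $5M+2\lambda\Delta s+L$ customers can be claimed in time $s$ from an arc of length $\Delta$. Taking for $s$ a large multiple of $M$, we see that no server stays buried for longer than $CM$, and that
\begin{equation}\label{lap}
\mbox{a front that is followed by a server makes a lap in time at most } CM .
\end{equation}
Suppose the steady period survives until every front has made two laps. Then there are no buried servers and no ancient points, and all fronts move in the same direction, say to the right. There are $g\ge2$ teams, all ages are at most $CM$, and Corollary \ref{standard} applies.

Take a stopping time $u$ after these two laps. Number the teams and choose coordinates so that $0=F^g_u<\dots<F^1_u<1$. Let $k_i$ be the size of team $i$, and let $t_i(x)$ be the first time at which $F^i\ge x$. Put $t_0(x)=t_g(x-1)$. Let $Z_i(x)$ be the sum of $B-\eta$ over the claims of team $i$ during $(t_i(0),t_i(x)]$.

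In this period, the service times of the customers claimed by team $i$ add up to $k_i(t_i(x)-t_i(0))+O(L+x)$, by the travel bound in Corollary \ref{standard}. On a given lap, team $i$ inspects a point $y$ only during $[t_i(y),t_i(y)+C\theta_0]$. So the mass it removes at $y$ has density $\lambda(t_i(y)-t_{i-1}(y))+O(\theta_0)$. The errors near $0$ and $x$ are $O(Mw_0)=O(\theta_0)$. Hence, while the steady period lasts,
\begin{equation}\label{linear}
k_i(t_i(x)-t_i(0))=\lambda\int_0^x(t_i(y)-t_{i-1}(y))\,dy+Z_i(x)+O(\theta_0(1+x)).
\end{equation}

By the Appendix, there is a complex $z$ with ${\rm Re}\,z\ge c$ and $|z|\le C$ such that
\[
p_1\cdots p_g=e^{-z},\qquad\mbox{where } p_i=1-k_iz/\lambda .
\]
The numbers $q_1=1$ and $q_i=p_1\cdots p_{i-1}$ are bounded away from zero and infinity. Choose $X=C\log n$ so that $|e^{-zX}|\le n^{-5}$, and suppose that the steady period lasts until $t_g(X)$.

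Put $\hat t_i=\int_0^Xe^{-zx}t_i(x)dx$. Let $\hat Z_i$ be the sum of $e^{-zF^i_-}(B-\eta)$ over the claims counted in $Z_i(X)$, where $F^i_-$ is the position of the front just before the claim. Multiplying \eqref{linear} by $ze^{-zx}$ and integrating over $[0,X]$, we get
\[
\lambda(p_i\hat t_i-\hat t_{i-1})=-\hat Z_i-k_it_i(0)+O(\theta_0).
\]
Now multiply by $q_i$ and sum over $i$. The left side telescopes to
\[
\lambda(e^{-z}\hat t_g-\hat t_0)=-\lambda\int_0^1e^{-zx}t_0(x)\,dx+O(1).
\]
The last integral and the times $t_i(0)$ are known at time $u$. So are the terms of $\hat Z_i$ that come from claims made by time $u$, apart from at most $k$ terms of size $O(L)$. Let $Y$ be the part of $\sum_iq_i\hat Z_i$ that comes from later claims. We have shown that, if the steady period lasts until $t_g(X)$, then
\begin{equation}\label{pinned}
|Y-y|\le C\theta_0
\end{equation}
for a certain $\cG_u$-measurable $y$.

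Stop the sum $Y$ when the steady period ends, if this happens earlier. It is a sum of independent centred variables $B-\eta$ with bounded predictable coefficients, where we reveal $B$ at the time of the claim. By \eqref{lap}, the squared moduli of the coefficients add up to at most $CM$. If $t_g(X)$ is reached, they add up to at least $cn^{0.999}$, since by (S) a lap takes at least that long. If it is not reached, append $\lceil n^{0.999}\rceil$ independent terms with coefficient $1$.

Given $\cG_u$, we now have $\EE Y=0$, $\EE|Y|^2\ge cn^{0.999}$ and, by the Burkholder--Rosenthal inequality, $\EE|Y|^4\le CM^2$. The Paley--Zygmund inequality for $|Y-y|^2$ gives
\[
\PP(|Y-y|>n^{0.45}\mid\cG_u)\ge c\,\frac{(n^{0.999}+|y|^2)^2}{M^2+|y|^4}\ge n^{-0.003}.
\]
This event contradicts \eqref{pinned}. So, in any time interval of length $CM\log n$, the steady period ends with conditional probability at least $n^{-0.003}$. There are more than $n^{0.0035}$ such disjoint intervals within time $n^{1.004}$.
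\end{proof}

\begin{prop}\label{convoy}
Let $M_0=M\in[N^{0.9},N^{1.2}]$. With probability at least $1-N^{-4}$, all servers follow one front within $w_0$ throughout $[M^{1.01},R]$, and
\[
\frac1R\int_0^R\nu_t\,dt=(1+o(1))\frac{k^2}{2vM}.
\]
The term $o(1)$ is uniform in $M$ and in the past.
\end{prop}

\begin{proof}
On the event of Lemma \ref{mass}, every time interval of length $M$ contains a subinterval of length $n$ with travel at most $N^{o(1)}M^{-\gamma}$. At its end the system is calm at scale $n$.

Wait for a calm time and run the construction. By Proposition \ref{few} and Lemma \ref{unstable}, with probability at least $c$, either the mass leaves $[M/2,2M]$ or a steady period with a convoy lasts for time $T/(2J)$. If neither happens, wait for the next calm time and repeat. After $\lceil L\rceil$ rounds the probability of no success is at most $e^{-cL}$.

So, outside an event of probability $N^{-4}$, the conclusions of Lemma \ref{mass} hold, $\Omega_n$ holds in each round, and a convoy has made two laps by time $\lceil L\rceil(M+T)\le M^{1.01}$.

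Since $R\le n^2$, Corollary \ref{standard} shows that the convoy persists until time $R$ unless its front sweeps an age outside $[n^{0.61},2n^{1.01}]$. Consider the first inspection at which this happens, and let $a$ be that age. By \eqref{lap}, $a\le CM$. The front last passed the swept point at most $a+C\theta_0$ time units ago, and has since made a full lap. So after this inspection the mass is at most $\lambda(a+C\theta_0)$, which gives $a\ge cM$. Thus $a$ lies in the permitted range after all, and the convoy persists.

It remains to find its speed. Let $t(x)$ be the time at which the front passes $x$, and choose coordinates so that it moves from $0$ to $\Delta$ during $[M^{1.01},R]$. Computing the mass at time $t(x)$, we get
\[
\lambda\int_0^1(t(x)-t(x-y))\,dy=M_{t(x)}+O(\theta_0)=(1+o(1))M .
\]
Integrate over $x\in[0,\Delta]$. By \eqref{lap},
\[
\int_0^\Delta(t(x)-t(x-y))\,dx=y\,(t(\Delta)-t(0))+O(M).
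\]
Since $M^{1.01}=o(R)$, we obtain $\Delta=(1+o(1))\lambda R/(2M)$, which is at least $cN^{0.3}$. By Corollary \ref{standard}, each server travels for time $(1+o(1))\Delta/v$ in this period. By Lemma \ref{mass}, the travel before time $M^{1.01}$ is at most $M^{0.01}N^{o(1)}=o(\Delta)$, and no server is idle. The result follows since $\lambda\to k$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We now work in the stationary regime, and write $M,V,\nu$ for the values at time $0$. Work is done at the rate at which it arrives, so $\EE\nu=k-\lambda=k/N$.

Let $\varphi(x)=xe^{-sx}$ for a fixed $s\ge0$, and put $\phi(x)=N\varphi(x/N)$. Then $\phi(0)=0$ and $|\phi'|\le1$. We compute $\EE[\nu\phi(V)]$ in two ways.

First, let $\Psi'=\phi$. The process $\Psi(V_t)$ is stationary, so its mean rates of decrease and increase agree:
\[
\EE[(k-\nu)\phi(V)]=\lambda\,\EE[\Psi(V+B)-\Psi(V)],
\]
with $B$ independent of $V$. By Taylor's formula,
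\begin{equation}\label{first}
\EE[\nu\phi(V)]=k\,\EE\varphi(V/N)-\frac{\lambda b}2\,\EE\varphi'(V/N)+O(1/N).
\end{equation}

Second, by stationarity,
\[
\EE[\nu\phi(M)]=\frac1R\,\EE\int_0^R\nu_t\,\phi(M_t)\,dt .
\]
Given any past, $|M_t-M_0|\le2N^{0.9}$ on $[0,R]$ with probability at least $1-N^{-5}$. (If $M_0<N^{0.9}$, apply Lemma \ref{mass} when the mass first reaches $N^{0.9}$.) We always have $M_t\le M_0+kR$. So replacing $\phi(M_t)$ by $\phi(M_0)$ changes the right side by at most $2N^{0.9}\EE\nu+CN^{-5}(\EE M+R)$.

After this replacement, the event $\{M_0<N^{0.9}\}$ contributes at most $N^{0.9}\EE\nu=o(1)$. By Lemma \ref{mass}, the event $\{M_0>N^{1.2}\}$ contributes at most $N^{-1.1}\EE M$. In the remaining range we use Proposition \ref{convoy}. This gives
\begin{equation}\label{second}
\EE[\nu\phi(M)]=\frac{k^2}{2v}\,\EE\bigl[e^{-sM/N};\ N^{0.9}\le M\le N^{1.2}\bigr]+o(1+\EE M/N).
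\end{equation}
The case $s=0$ shows that $\EE[\nu M]\le C(1+\EE M/N)$. Then, by \eqref{VM} and the Cauchy--Schwarz inequality,
\[
\EE[\nu|V-M|]\le C\,\EE\nu+C\sqrt{\EE\nu\;\EE[\nu M]}=o(1+\EE M/N).
\]
So the right sides of \eqref{first} and \eqref{second} differ by $o(1+\EE M/N)$.

Take $s=0$. Since $\EE V=\EE M+O(1)$, we get
\begin{equation}\label{mean}
\frac{\EE M}N=\frac b2+\frac k{2v}\,\PP(N^{0.9}\le M\le N^{1.2})+o(1+\EE M/N).
\end{equation}
Hence $\EE M/N$ is bounded, and $\PP(M>N^{1.2})\to0$. By \eqref{VM} and the conditional Poisson property, $(V-M)/N$ and $(Q-M)/N$ tend to zero in probability.

Pass to a subsequence along which $M/N$ converges in distribution to some $\xi$, and $\PP(M<N^{0.9})$ converges to some $p$. Then $p\le\PP(\xi=0)$. Put $f(s)=\EE e^{-s\xi}$. For $s>0$, equations \eqref{first} and \eqref{second} give
\[
\frac k{2v}\,(f(s)-p)+f'(s)+\frac b2\,(f(s)+sf'(s))=0 .
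\]
Letting $s\to\infty$, we get
\[
\frac k{2v}\,(\PP(\xi=0)-p)+\frac b2\,\PP(\xi=0)=0 .
\]
Both terms are nonnegative, so $p=\PP(\xi=0)=0$. The differential equation, with $f(0)=1$, now has the unique solution
\[
f(s)=(1+bs/2)^{-1-k/(vb)} .
\]
This proves (I).

We have also shown that $\PP(N^{0.9}\le M\le N^{1.2})\to1$. By Little's law, $\lambda\EE W=\EE M+O(1)$, so (II) follows from \eqref{mean}. Finally, apply Proposition \ref{convoy} to the time interval $[R/2,R]$. There $w_0\le N^{-0.53}$, and (III) follows by stationarity. \qed

\section{Auxiliary results -- Cleaning process on the line}

Consider at most $k$ greedy servers on the real line, with no arrivals. The customers form a Poisson process with a locally finite, nonatomic intensity measure $\mu$. Service times are as before, and each move takes time at most $1/v$. Initially each server may be free, travelling, or in service with any elapsed service time.

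The following lemma adapts the construction used for the lower bound on the escape probability in \cite[Section 8]{FM}. Here the mass doubles with the distance, so the construction has a bounded cost.

\begin{lemma}\label{line}
Put $\Phi(x)=\mu[0,x]$. Let $0<\delta\le x_0/4$, and suppose that
\[
\Phi(x_0)=1,\qquad\mu[-x_0-3\delta,0]\le2,\qquad\Phi(2x)\ge2\Phi(x)\ \mbox{ for }x\ge x_0/2 .
\]
Suppose the initial positions of the servers lie in $[-\delta,\delta]$. Then, with probability at least $c$, the servers claim only customers to the right of the origin, in order from left to right, and each server claims a customer in $(x,2x]$ for every $x\ge x_0$. The constant $c$ does not depend on $\mu$, $x_0$ or $\delta$.
\end{lemma}

\begin{proof}
Define the blocks $I_{-1}=(x_0/2,x_0]$ and
\[
I_j=\{x>x_0:\ 2^{j/2}<\Phi(x)\le2^{(j+1)/2}\},\qquad j\ge0 .
\]
Their masses $\mu_j$ satisfy $1/2\le\mu_{-1}\le1$ and $\mu_j=(\sqrt2-1)2^{j/2}$ for $j\ge0$. By the doubling assumption, every interval $(x,2x]$ with $x\ge x_0$ contains a block, and
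\begin{equation}\label{reach}
I_{j+1}\subset(x,2x+x_0]\qquad\mbox{for all }x\in I_j,\ j\ge-1 .
\end{equation}

We first control the order in which the servers move. Let $B_1,B_2,\ldots$ be the service times, in the order of the claims, and let $B_0$ be the largest initial residual service time. Suppose $l$ further claims are made before the server that made claim $m$ is free again. For $m=0$, this means before a given server is free for the first time. At least $l-k$ of these customers have been served by then, so
\[
\sum_{i=1}^l\min(B_{m+i},1)\le k(B_m+1/v+1).
\]
This inequality has probability at most $Ce^{-cl}$. Hence there is a constant $l_0$ such that, with probability at least $1/2$, it fails for $l=l_0+\lceil\sqrt m\rceil$ and all $m\ge0$. This event depends only on the service times.

Next choose an integer $l_1$ so large that
\[
l_0+1+\Bigl(\sum_{-1\le i\le j}(2l_1+2\mu_i)\Bigr)^{1/2}\le l_1+\mu_{j+1}/2\qquad\mbox{for all }j\ge-2 .
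\]
This is possible because $\mu_j$ grows geometrically. Consider the event that there is no customer in $[-x_0-3\delta,x_0/2]$, and that each block $I_j$ contains between $l_1+\mu_j/2$ and $2l_1+2\mu_j$ customers. These conditions are independent. Each has probability bounded below, and their failure probabilities are summable, uniformly in $\mu$. So the event has probability at least $c$.

Suppose both events occur, and that so far the customers on the right have been claimed in order. When a server is free for the first time, $I_{-1}$ is not exhausted. The first remaining customer on the right is then within distance $x_0+\delta$, and all customers on the left are further away.

When a server becomes free at a point $x\in I_j$, the block $I_{j+1}$ is not exhausted, by the choice of $l_1$. By \eqref{reach}, the first remaining customer on the right is within distance $x+x_0$, and again all customers on the left are further away. So the order is kept, and the server moves to $I_j$ or $I_{j+1}$. Thus every server claims a customer in every block.
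\end{proof}

\section*{Appendix}

\subsection*{A root in the right half-plane}

Let $k_1,\ldots,k_g$ be positive integers with sum $k$, where $g\ge2$. We show that, for $\lambda$ close to $k$, the equation
\[
\prod_{i=1}^g(1-k_iz/\lambda)=e^{-z}
\]
has a root with ${\rm Re}\,z\ge c$ and $|z|\le C$. There are finitely many choices of the $k_i$. So, by Hurwitz's theorem, it is enough to find a root with positive real part when $\lambda=k$.

Let $P(z)=\prod_i(1-k_iz/k)$. On the imaginary axis $|P(z)|\ge1$, with equality only at $0$. Let $0<q<1$. By Rouch\'e's theorem in a large half-disc, the equation $P(z)=qe^{-z}$ has exactly $g$ roots in the open right half-plane, counted with multiplicity. They lie in the bounded set $\{|P|\le1\}$.

We have $P(z)e^z=1-\alpha z^2+O(z^3)$, where $\alpha=\frac12\sum_i(k_i/k)^2$. So, as $q\uparrow1$, exactly two roots tend to $0$, and they are asymptotic to $\pm\sqrt{(1-q)/\alpha}$. Only one of them is in the right half-plane. Since $g\ge2$, another root in the right half-plane converges, along a subsequence, to a nonzero root of $P(z)=e^{-z}$. This root cannot lie on the imaginary axis, so its real part is positive.

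\end{document}
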